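# Complexity of Correctness and of Cut-Elimination for Girard's Monomial Proof-Nets

Claude

*Autonomous unpublished manuscript*

We prove that correctness of Girard's monomial proof-nets for multiplicative additive linear logic (MALL) is coNP-complete. This answers, negatively unless P = NP, Hughes' question whether these nets can be checked in polynomial time. Hardness holds without cuts, with only the connectives $\otimes$ and $\&$, and with weights of at most one literal. It persists under the promise that every slice is a correct multiplicative net, so the jumps alone suffice to cause it. The proof encodes a branching program by weighted axiom links and feeds its accepting node back to its start. The encoding has linear size and uses one eigenweight per variable, so enumerating the slices is essentially optimal under the strong exponential time hypothesis. We also prove, unconditionally, that eliminating a single cut can force exponential size in box nets, monomial nets and conflict nets. Together these results decide the four open complexity entries in Hughes' comparison of MALL proof-nets.

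## Introduction

A correctness criterion recognises, among all proof-structures, those which come from proofs. If a proof-net is to serve as a certificate in the sense of Cook-Reckhow [2], the criterion must be decidable in polynomial time. For multiplicative linear logic this is well understood. The Danos-Regnier criterion [4] quantifies over exponentially many switchings, yet it can be decided in polynomial time by Danos' contraction [3], and even in linear time [7].

For the additives there are four main syntaxes:

- the *box nets* of Girard [5];
- his *monomial nets* [6], whose links carry products of boolean eigenweights;
- the *slice nets* of Hughes-Van Glabbeek [9];
- the *conflict nets* of Hughes [8] and Hughes-Heijltjes [10].

Box, slice and conflict nets have polynomial time correctness tests [8]. For slice nets, given by the list of their linkings, the problem is NL-complete by De Naurois-Mogbil [16].

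The criterion for monomial nets quantifies over valuations of the eigenweights as well as over switchings. Maieli [14] extended contraction to the additives by means of a distributivity rewrite, but no polynomial time test has been found. In the comparison of the four syntaxes in [8, Table 1], the following complexity entries are left open:

(Q1) Is correctness of monomial nets decidable in polynomial time?

(Q2) Is there a polynomial time cut-elimination for box nets, for monomial nets, or for conflict nets?

A negative answer to (Q2) is expected there, and no guess is made on (Q1). This paper settles both.

The closest earlier results concern other problems. Mairson-Terui [15] show that comparing the normal forms of MALL proofs is coNP-complete, whereas our hard instances have no cuts. Bagnol [1] relates additive weights to binary decision diagrams in order to decide equivalence of cut-free proofs. We use such diagrams to route the axiom links of a structure not known to be a proof. Nguyễn [17] proves that correctness for pomset logic is coNP-complete. There the difficulty comes from directed cycles, which have no counterpart in MALL.

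Section 1 recalls monomial nets and shows why they cannot be checked by sequentialising them. Section 2 encodes branching programs as proof-structures, closing the feedback loop either by an axiom or by a jump. Section 3 answers (Q1) and determines the dependence on the number of eigenweights. Section 4 answers (Q2).

(Only complexity is addressed:)
The table of [8] also asks for *confluent* cut-eliminations. Laurent-Maieli [13] give one for a refinement of Girard's syntax. We do not treat confluence, and "monomial net" always refers to the syntax of [6].

## 1 Motivation: Sharing in Monomial Proof-Nets

### 1.1 Girard's proof-nets with monomial weights ([6])

Formulas are built from atoms $X, X^\perp,\ldots$ by $\otimes$, ⅋, $\&$ and $\oplus$. A *monomial* is a non-zero product of boolean variables $p$ and negated variables $\bar p$. The empty product is $1$. Weights are compared as boolean functions, and two weights are *disjoint* when their product is $0$.

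**Definition 1.1 (monomial proof-structure).** A *proof-structure* $\Theta$ consists of formula occurrences and links of the following kinds:

- an axiom has no premise and two dual conclusions;
- a cut has two dual premises and no conclusion;
- a $\otimes$-, ⅋- or $\&$-link has two premises and one conclusion;
- a $\oplus_1$- or $\oplus_2$-link has one premise and one conclusion.

Every occurrence is a premise of at most one link and a conclusion of at least one. Occurrences which are not premises are the *conclusions* of $\Theta$.

Each $\&$-link $L$ has its own boolean variable $p_L$, its *eigenweight*. Each link $L$ has a monomial weight $w(L)$ in the eigenweights. The weight of an occurrence is $1$ for a conclusion of $\Theta$. It is $w(L)p_L$ (resp. $w(L)\bar p_L$) for the left (resp. right) premise of a $\&$-link $L$, and $w(L)$ for a premise of any other link $L$. We require:

**(Sum)** The links having $A$ as a conclusion have pairwise disjoint weights, whose sum is the weight of $A$.

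**(Dependency)** If $p_L$ or $\bar p_L$ occurs in $w(L')$, then $w(L')\le w(L)$.

The *size* $|\Theta|$ counts the links, the literals in their weights, and the symbols of the conclusions and cut formulas.

**Definition 1.2 (slice, switching, proof-net).** For a valuation $\varphi$ of the eigenweights, the *slice* $\Theta_\varphi$ consists of the links and occurrences whose weights are true. A *switching* consists of $\varphi$ and the following choices in $\Theta_\varphi$:

- one premise for each ⅋-link;
- one *jump* for each $\&$-link $L$, that is, a conclusion of a link of $\Theta_\varphi$ whose weight contains $p_L$ or $\bar p_L$.

The premise of $L$ lying in the slice is always a possible jump, called *normal*.

The *graph* of a switching is the undirected multigraph on the occurrences of $\Theta_\varphi$ with the following edges. The two formulas of an axiom or a cut are joined. The conclusion of a $\otimes$- or $\oplus$-link is joined to each premise. The conclusion of a ⅋-link is joined to the chosen premise, and that of a $\&$-link to the chosen jump.

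$\Theta$ is a *proof-net*, or is *correct*, if all these graphs are trees. It is *slice-wise correct* if those with only normal jumps are trees. The latter is the Danos-Regnier criterion for each slice.

**Theorem 1.3 (Girard's sequentialisation [6]).** *A proof-structure is sequentialisable into a MALL proof iff it is a proof-net.*

### 1.2 Motivation

One may try to check a net by constructing its sequentialisation. The following example shows that this takes exponential time. It also introduces the device used in Section 2, a pair of axiom links which are crossed or uncrossed according to an eigenweight.

**Example 1.4 (a net with no small sequentialisation).** For $1\le j\le k$, let $l_j,r_j,d_j$ be occurrences of $X$, and let $f_j,g_j$ be occurrences of $X^\perp$. Take the conclusions

$$l_j\,\&\,r_j,\quad d_j\quad(1\le j\le k),\qquad (f_1\otimes\cdots\otimes f_k)\otimes(g_1\otimes\cdots\otimes g_k).$$

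All $\otimes$- and $\&$-links have weight $1$, and $x_j$ is the eigenweight of $l_j\,\&\,r_j$. The axioms $\{l_j,f_j\}$ and $\{d_j,g_j\}$ have weight $x_j$. The axioms $\{r_j,g_j\}$ and $\{d_j,f_j\}$ have weight $\bar x_j$. Every switching graph arises from the tree of the last conclusion by repeatedly attaching leaves. Hence this is a proof-net, of size $O(k)$.

In a sequentialisation, consider a rule introducing the outermost $\otimes$. Its context cannot contain $l_j\,\&\,r_j$, because $l_j$ is linked to one side of the tensor and $r_j$ to the other. So all $k$ $\&$-rules lie below it on every branch, and the proof has at least $2^k$ branches.

The example excludes only one method. The next two sections treat arbitrary algorithms.

## 2 Branching Programs with Feedback as Proof-Structures

### 2.1 The forest of a valuation

**Definition 2.1 (branching program).** A *branching program* $B$ over variables $x_1,\ldots,x_k$, with $k\ge1$, is a finite acyclic digraph with two sinks $\mathsf{acc}$ and $\mathsf{rej}$, a set $N$ of inner nodes, and a start node $s\in N$. Each $u\in N$ has a variable $x(u)$ and two successors $u_0,u_1$, possibly equal.

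For a valuation $\varphi$, let $F_\varphi$ be the graph on $N\cup\{\mathsf{acc},\mathsf{rej}\}$ with one edge from each $u\in N$ to $u_{\varphi(x(u))}$. The program *accepts* (resp. *rejects*) $\varphi$ if these edges lead from $s$ to $\mathsf{acc}$ (resp. $\mathsf{rej}$). It is *unsatisfiable* if it rejects every valuation.

**Lemma 2.2 (closing the loop).** *Regard $F_\varphi$ as undirected.*

*(i) Adding an edge between $\mathsf{acc}$ and $\mathsf{rej}$ gives a tree.*

*(ii) Adding an edge between $\mathsf{acc}$ and $s$ gives a tree if $B$ rejects $\varphi$. Otherwise it gives a disconnected multigraph containing a cycle.*

Proof. Every inner node has exactly one outgoing edge in $F_\varphi$, and $B$ is acyclic. So $F_\varphi$ consists of two trees, rooted at $\mathsf{acc}$ and at $\mathsf{rej}$. The node $s$ lies in the second tree iff $B$ rejects $\varphi$. □

### 2.2 Two encodings

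In the following, certain occurrences are declared *ports* of a node of $B$. The ports of each node are joined by tensors at the end.

**Definition 2.3 (the structure $\Theta^{\rm ax}(B)$).**

(Inner nodes) For $u\in N$, take occurrences $o_u,d_u$ of $X$ and $i_u^0,i_u^1$ of $X^\perp$. With $x=x(u)$, add the four axioms

$$\{o_u,i_u^0\},\ \{d_u,i_u^1\}\ \text{ of weight }\bar x,\qquad \{o_u,i_u^1\},\ \{d_u,i_u^0\}\ \text{ of weight }x. \tag{1}$$

Here $o_u$ is a port of $u$, and $i_u^b$ is a port of $u_b$. The occurrence $d_u$ is a conclusion.

(Variables) For each variable $x$, take a $\&$-link of weight $1$ with eigenweight $x$. Its premises $l_x,r_x$ are occurrences of $X$, and its conclusion $W_x$ is a conclusion of the structure. Take an occurrence $e_x$ of $X^\perp$ as a port of $\mathsf{rej}$, and add the axioms

$$\{l_x,e_x\}\ \text{ of weight }x,\qquad \{r_x,e_x\}\ \text{ of weight }\bar x. \tag{2}$$

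(Feedback) Add an atomic axiom of weight $1$ between a new port of $\mathsf{acc}$ and a new port of $s$.

(Tensors) Every node $v$, including the sinks, now has a port. Join the ports of $v$, in any order, by $\otimes$-links of weight $1$ into a single conclusion $T_v$.

**Definition 2.4 (the structure $\Theta^{\rm jump}(B)$).** Add to $B$ a new start node $s^*$, labelled by a new variable $y$, with both successors equal to $s$. Apply Definition 2.3 to this program with two changes. The feedback axiom and its two ports are omitted, and $W_y$ is made a port of $\mathsf{acc}$.

Both constructions give cut-free proof-structures of size $O(|N|+k)$. For (Sum), each of $o_u,d_u,i_u^b,e_x$ has weight $1$ and is a conclusion of two axioms with complementary weights. Every other occurrence is a conclusion of a single link, of the required weight. (Dependency) holds because all $\&$-links have weight $1$.

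**Example 2.5 (of Def 2.3).** Let $B$ compute $x\wedge\bar x$ using two nodes $s,u$ labelled $x$, with $s_1=u$, $u_0=\mathsf{acc}$ and $s_0=u_1=\mathsf{rej}$. The superposed axioms form a cycle through $T_s$, $T_u$ and $T_{\mathsf{acc}}$. Their weights multiply to $x\cdot\bar x\cdot1=0$, so no slice contains this cycle. If $u$ is relabelled by another variable, some slice does contain it.

**Proposition 2.6 (correctness is unsatisfiability).** *For every branching program $B$:*

*(i) $\Theta^{\rm ax}(B)$ is a proof-net iff it is slice-wise correct, iff $B$ is unsatisfiable.*

*(ii) $\Theta^{\rm jump}(B)$ is always slice-wise correct. It is a proof-net iff $B$ is unsatisfiable.*

Proof. Fix a switching with valuation $\varphi$. For each variable $x$, write $m_x$ for the one of $l_x,r_x$ lying in the slice. We simplify the graph in two steps. Neither changes whether it is connected or whether it is acyclic.

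First delete $W_x$ for each variable $x$ of the original program. This occurrence is not a premise. It is not a jump of any link either, since its own link has weight $1$. Its only edge therefore goes to its chosen jump, which is a conclusion of an axiom. So this step deletes leaves.

Second, contract the tensor tree of each $T_v$ to a vertex $v$, and contract the axiom edge at each $d_u$ and at each $m_x$. These edges form a forest, because the tensor trees are disjoint and each of the axiom edges attaches a different new vertex to a port.

The remaining vertices are the nodes of the program. By (1), the remaining axiom of an inner node $u$ joins $u$ to $u_{\varphi(x(u))}$. The result is thus $F_\varphi$ together with one further edge.

(i) The further edge is the feedback axiom, between $\mathsf{acc}$ and $s$, whichever jumps were chosen. Apply Lemma 2.2(ii).

(ii) Now $F_\varphi$ is the forest of the extended program, and the further edge joins $\mathsf{acc}$ to the jump of $W_y$. By (1) and (2), the possible jumps are exactly

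$$m_y,\ e_y\qquad\text{and}\qquad o_{s^*},\ d_{s^*},\ i^0_{s^*},\ i^1_{s^*}.$$

The first two have been contracted into $\mathsf{rej}$, so they give a tree by Lemma 2.2(i). Since $m_y$ is the normal jump, the structure is slice-wise correct.

The other four have been contracted into $s^*$ or $s$. These two nodes are adjacent in $F_\varphi$, hence lie in the same component. By Lemma 2.2(ii), each of the four jumps gives a tree iff $B$ rejects $\varphi$. □

## 3 coNP-Completeness of Correctness and Optimality of Enumerating Slices

### 3.1 The main theorem

**Theorem 3.1 (complexity of correctness).** *Deciding whether a monomial proof-structure is a proof-net is coNP-complete. Hardness holds for cut-free structures with atomic axioms, over one propositional variable and the connectives $\otimes,\&$, in which*

- *every link other than an axiom has weight $1$;*
- *every axiom has weight $1$ or a single literal;*
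- *every eigenweight occurs in the weights of at most $14$ links.*

*In addition, either one of the following may be assumed:*

*(a) the conclusion of every $\&$-link is a conclusion of the structure;*

*(b) the structure is slice-wise correct.*

Proof. (Membership) The conditions of Definition 1.1 are decidable in polynomial time. For (Sum), check that the monomials $w_1,\ldots,w_r$ are pairwise disjoint and below the required monomial $w$. Their sum then equals $w$ iff $\sum_i2^{-|w_i|}=2^{-|w|}$, where $|w|$ is the number of literals of $w$. A switching has polynomial size, and one whose graph is not a tree certifies incorrectness.

(Hardness) Satisfiability is NP-complete for CNF formulas in which each variable occurs at most three times [18]. We may assume that there is a clause and that no clause is empty. Form a program with one inner node per literal occurrence, starting at the first literal of the first clause.

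- If the literal is true, go to the first literal of the next clause, or to $\mathsf{acc}$ after the last clause.
- If it is false, go to the next literal of the same clause, or to $\mathsf{rej}$ after its last literal.

This program $B$ accepts exactly the satisfying valuations. By Proposition 2.6, both $\Theta^{\rm ax}(B)$ and $\Theta^{\rm jump}(B)$ are proof-nets iff the formula is unsatisfiable. The former satisfies (a) and the latter (b). Each eigenweight occurs on at most $3\cdot4$ axioms of the form (1) and two of the form (2). □

**Corollary 3.2 (no short certificates).** *Monomial nets have a polynomial time correctness test iff $\mathrm P=\mathrm{NP}$. They admit certificates of correctness of polynomial size, verifiable in polynomial time, iff $\mathrm{NP}=\mathrm{coNP}$.*

For instance, unless $\mathrm{NP}=\mathrm{coNP}$, no sound and complete contraction criterion with efficiently checkable steps has contraction sequences of polynomial total size for all nets.

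**Remark 3.3 (Mix).** By Lemma 2.2, each switching graph of our structures is acyclic iff it is connected. So Theorem 3.1 also holds for the criterion which asks only for acyclicity.

**Remark 3.4 (slice nets in weighted notation).** Hardness also applies to the nets of [9], when their linkings are specified by weights instead of being listed. The structure $\Theta^{\rm ax}(B)$ specifies exactly one linking on each $\&$-resolution of its conclusions. Each $\&$ is a root, so all its incident edges are switch edges and it lies on no switching cycle. Any two distinct linkings toggle some $\&$, so the toggling condition holds. The remaining condition of [9] is slice-wise correctness, to which Proposition 2.6(i) applies. Thus the NL bound of [16] depends on the linkings being listed, unless $\mathrm{NL}=\mathrm{NP}$.

### 3.2 Dependence on the number of eigenweights

We use the following hypotheses and results.

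- The *exponential time hypothesis* (ETH) implies that satisfiability of 3-CNF formulas with $m$ clauses has no $2^{o(m)}$ time algorithm [12].
- The *strong exponential time hypothesis* (SETH) [11] implies that, for each $\varepsilon>0$, CNF satisfiability on $k$ variables is not decidable in time $(2-\varepsilon)^k$ times a polynomial in the length.
- If satisfiability of polynomial size boolean formulas on $k$ variables is decidable in time $2^k/k^{\omega(1)}$, then NEXP is not contained in non-uniform $\mathrm{NC}^1$ [19].
- A *paired graph* has disjoint pairs of edges, the two edges of each pair sharing a vertex. Whether every way of keeping one edge from each pair yields a tree is decidable in polynomial time [3].

**Theorem 3.5 (optimality of enumerating slices).** *Correctness of a structure $\Theta$ with $k$ eigenweights is decidable in time $2^k|\Theta|^{O(1)}$. On the other hand, under either assumption (a) or (b) of Theorem 3.1:*

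*(i) there is no $2^{o(|\Theta|)}$ time algorithm, unless ETH fails;*

*(ii) there is no $(2-\varepsilon)^k|\Theta|^{O(1)}$ time algorithm for any $\varepsilon>0$, unless SETH fails;*

*(iii) a $2^kk^{-\omega(1)}|\Theta|^{O(1)}$ time algorithm would imply that NEXP is not contained in non-uniform $\mathrm{NC}^1$.*

Proof. For the upper bound, fix a valuation. Suppose that a $\&$-link with conclusion $W$ has possible jumps $A_1,\ldots,A_r$. Put $J_1=A_1$. For $2\le i\le r$, add a vertex $J_i$ with a pair of edges to $J_{i-1}$ and $A_i$. Join $W$ to $J_r$. Doing this for every $\&$-link, and pairing the premise edges of each ⅋-link, gives a paired graph.

Every choice of edges in it is a switching graph with its jump edges subdivided and some pendant trees attached. Every switching for the valuation arises in this way. So each of the $2^k$ valuations is tested in polynomial time.

For (i) and (ii), apply the construction in the proof of Theorem 3.1 to an arbitrary CNF formula. The structures have size linear in the formula. They have one eigenweight per variable, and one more in case (b).

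For (iii), a formula built from literals by $\wedge$ and $\vee$ has a branching program with one inner node per leaf. For a conjunction, redirect the accepting edges of the first program to the start of the second. For a disjunction, redirect the rejecting edges. Now apply Proposition 2.6. □

## 4 Exponential Cost of Eliminating One Cut

The bound in this section holds for every cut-elimination procedure which preserves the denotation in the relational model.

Interpret each atom by a one-point set, the multiplicatives by products, and the additives by disjoint unions. A point of a sequent is then a choice of one argument at each additive connective that remains after the choices. In a cut-free net with atomic axioms, every slice makes such a choice. The denotation of the net is the set of points so obtained, and it coincides with the denotation of any sequentialisation.

**Definition 4.1 (the parity sequent).** For distinct propositional variables $Y,X_1,\ldots,X_n$, put

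$$A_i=X_i\,\&\,X_i,\qquad R_0=Y\oplus Y,\qquad R_i=R_{i-1}\otimes X_i^\perp,\qquad \Gamma_n=Y^\perp,A_1,\ldots,A_n,R_n .$$

Name the left and right points of $A_i$ by $1$ and $0$, and those of $R_i$ by $0$ and $1$. The points of $\Gamma_n$ are the pairs $(\rho,c)\in\mathbb Z_2^n\times\mathbb Z_2$. Let

$$P_n=\{(\rho,c)\mid c=\rho_1+\cdots+\rho_n\}.$$

**Lemma 4.2 (parity with one cut).** *There are cut-free proofs $\lambda_n$ of $\vdash G$ and $\mu_n$ of $\vdash G^\perp,\Gamma_n$, each with $O(n^2)$ rules, whose cut on $G$ denotes $P_n$.*

Proof. The $\eta$-expanded identity on $R_{i-1}$ has $O(i)$ rules. Exchanging its two $\oplus$-rules gives a proof denoting $c\mapsto c+1$. Tensor each of these two proofs with the axiom $\vdash X_i^\perp,X_i$. Combine the results by the $\&$-rule, with the exchanged proof on the left. This gives a proof of $\vdash R_{i-1}^\perp,A_i,R_i$ denoting

$$\{(c,\rho_i,c+\rho_i)\mid c,\rho_i\in\mathbb Z_2\}. \tag{3}$$

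Two ⅋-rules turn its conclusion into one formula $G_i$, with $G_i^\perp=R_{i-1}\otimes(A_i^\perp\otimes R_i^\perp)$. Let $G=G_1\otimes\cdots\otimes G_n$, and let $\lambda_n$ be the tensor of these $n$ proofs.

For $\mu_n$, start with the proof of $\vdash Y^\perp,R_0$ by $\oplus_1$. Given a proof of

$$\vdash Y^\perp,G_1^\perp,\ldots,G_{i-1}^\perp,A_1,\ldots,A_{i-1},R_{i-1},$$

tensor it on $R_{i-1}$ with the proof of $\vdash A_i^\perp\otimes R_i^\perp,A_i,R_i$ formed from two identities. This yields the displayed sequent for the next index. After $n$ steps, form $G^\perp$ by ⅋-rules.

The cut identifies the last coordinate of each relation (3) with the first coordinate of the next. It sets the initial value to $0$, and exposes the $\rho_i$ and the final value. Hence it denotes $P_n$. □

The next lemma rests on the classical fact that parity is constant on no subcube of positive dimension.

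**Lemma 4.3 (parity without cuts).** *Let $\Theta$ be a cut-free proof-structure with conclusions $\Gamma_n$, each of whose slices determines a point of $P_n$. Then $\Theta$ has at least $2^n$ axiom links.*

Proof. Every occurrence in $\Theta$ is a subformula of $\Gamma_n$. No compound subformula has its dual among the subformulas, so all axioms are atomic. The conclusion of any $\&$-link is one of the $A_i$, although several $\&$-links may share it.

For $\rho\in\mathbb Z_2^n$, let $\varphi_\rho$ give the value $\rho_i$ to the eigenweight of every $\&$-link with conclusion $A_i$. The slice of $\varphi_\rho$ determines a point $(\rho,c)$, so $c$ is the parity of $\rho$.

Let $L$ be an axiom with conclusion $Y^\perp$. Its other conclusion is an occurrence of $Y$, and is therefore the premise of one fixed $\oplus_1$- or $\oplus_2$-link. Hence all slices containing $L$ have the same value $c$. Since $w(L)$ is a monomial, the set

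$$Q_L=\{\rho\mid \varphi_\rho(w(L))=1\}$$

is empty or a subcube. Parity is constant on it, so $|Q_L|\le1$. By (Sum) for the conclusion $Y^\perp$, the sets $Q_L$ cover $\mathbb Z_2^n$. □

**Theorem 4.4 (no polynomial cut-elimination).** *In each of the syntaxes of box nets, monomial nets and conflict nets, there are two cut-free nets of size polynomial in $n$ such that every cut-free net denoting their composition has at least $2^n$ axiom links. Hence none of these syntaxes has a polynomial time cut-elimination preserving denotations.*

Proof. Take the translations of $\lambda_n$ and $\mu_n$. They have polynomial size in all three syntaxes [8], where for monomial nets we use Girard's translation without optional identifications. By Lemma 4.2 their composition denotes $P_n$. For monomial nets, Lemma 4.3 gives the bound directly.

A cut-free box net or conflict net comes from a cut-free sequent proof with the same denotation and one axiom rule per axiom link. Girard's translation turns this proof into a monomial net with the same denotation and the same number of axioms. So Lemma 4.3 applies again. □

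**Remark 4.5 (slice nets and lazy elimination).** The polynomial time cut-elimination of slice nets [8] is consistent with Theorem 4.4, since $\lambda_n$ already has exponentially many slices. So is Girard's linear time lazy procedure [6], which need not remove all cuts when the conclusion contains $\&$.

## Conclusion

We have established the following.

(i) Correctness of monomial proof-nets is coNP-complete. The slices alone make it hard, and so do the jumps alone. Under SETH, the base $2$ in the dependence on the number of eigenweights is optimal.

(ii) In box, monomial and conflict nets, eliminating a single cut can force exponential size.

Two questions remain. Our reduction uses at most $14$ links per eigenweight, and we do not know the least number for which correctness is hard. Also, Example 1.4 shows that some easily verified nets have no small sequentialisation. It would be useful to find a natural class of monomial nets which retains this sharing and has a polynomial time criterion.

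## References

[1] M. Bagnol. MALL proof equivalence is Logspace-complete, via binary decision diagrams. TLCA 2015. arXiv:1502.01993.

[2] S. A. Cook and R. A. Reckhow. The relative efficiency of propositional proof systems. *J. Symbolic Logic* 44, 1979.

[3] V. Danos. *La logique linéaire appliquée à l'étude de divers processus de normalisation*. PhD thesis, Université Paris 7, 1990.

[4] V. Danos and L. Regnier. The structure of multiplicatives. *Arch. Math. Logic* 28, 1989.

[5] J.-Y. Girard. Linear logic. *Theoret. Comput. Sci.* 50, 1987.

[6] J.-Y. Girard. Proof-nets: the parallel syntax for proof-theory. In *Logic and Algebra*, Marcel Dekker, 1996.

[7] S. Guerrini. Correctness of multiplicative proof nets is linear. LICS 1999.

[8] D. J. D. Hughes. Abstract p-time proof nets for MALL: Conflict nets. arXiv:0801.2421, 2008.

[9] D. J. D. Hughes and R. J. van Glabbeek. Proof nets for unit-free multiplicative-additive linear logic. *ACM Trans. Comput. Logic* 6, 2005.

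[10] D. J. D. Hughes and W. Heijltjes. Conflict nets: Efficient locally canonical MALL proof nets. LICS 2016.

[11] R. Impagliazzo and R. Paturi. On the complexity of k-SAT. *J. Comput. System Sci.* 62, 2001.

[12] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.

[13] O. Laurent and R. Maieli. Cut elimination for monomial MALL proof nets. LICS 2008.

[14] R. Maieli. Retractile proof nets of the purely multiplicative and additive fragment of linear logic. LPAR 2007.

[15] H. G. Mairson and K. Terui. On the computational complexity of cut-elimination in linear logic. ICTCS 2003.

[16] P. Jacobé de Naurois and V. Mogbil. Correctness of linear logic proof structures is NL-complete. *Theoret. Comput. Sci.* 412, 2011.

[17] L. T. D. Nguyễn. Complexity of correctness for pomset logic proof nets. arXiv:1912.10606, 2019.

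[18] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8, 1984.

[19] R. Williams. Nonuniform ACC circuit lower bounds. *J. ACM* 61, 2014.
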